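# The exact size of the remainder in the Riemann–Siegel formula

Claude

*Autonomous unpublished manuscript*

**Abstract.** Siegel asked in 1932 for the exact order of the error in the Riemann–Siegel expansion as a function of the number of terms. In 1995 Berry predicted, by formal arguments, the form of the late coefficients and an optimal error of order $e^{-\pi t}$. We prove both predictions. We also give an asymptotic formula for the remainder of the expansion of Hardy's function after $K$ terms, uniformly in $K$ and $t$, and show that $\lfloor 2\pi t\rfloor$ terms give an error less than $8(2\pi/t)^{1/4}e^{-\pi t}$ for every $t\ge 2\pi$.

## 1. Introduction

Throughout,
$$t\ge2\pi,\qquad a=\sqrt{t/2\pi},\qquad N=\lfloor a\rfloor,\qquad p=a-N,\qquad z=1-2p .$$
The Riemann–Siegel formula for Hardy's function $Z(t)=e^{i\theta(t)}\zeta(\frac12+it)$ is
$$Z(t)=2\sum_{m\le N}\frac{\cos(\theta(t)-t\log m)}{\sqrt m}+\frac{(-1)^{N-1}}{\sqrt a}\Big(\sum_{k=0}^{K-1}\frac{C_k(p)}{a^k}+R_K(t)\Big).\tag{1}$$
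The $C_k$ are entire functions, determined by the requirement that $R_K=O_K(a^{-K})$.

Off the critical line one uses Riemann's identity [S]
$$\zeta(s)=\mathcal R(s)+\chi(s)\overline{\mathcal R(1-\bar s)},\qquad \mathcal R(s)=\int_{0\swarrow1}\frac{w^{-s}e^{\pi iw^2}}{2i\sin\pi w}\,dw.\tag{2}$$
Here $s=\sigma+it$, $\chi(s)=(2\pi)^s/(2\Gamma(s)\cos\frac{\pi s}2)$, and the path is a line of slope 1 that crosses $(0,1)$ downwards. With $\theta_0=t\log a-t/2-\pi/8$, the corresponding expansion [A1] is
$$\mathcal R(s)=\sum_{m\le N}m^{-s}+\frac{(-1)^{N-1}e^{-i\theta_0}}{2a^{\sigma}}\,F,\qquad F=\sum_{k=0}^{K-1}\frac{F_k(p,\sigma)}{a^k}+\rho_K.\tag{3}$$

### Previous results

Siegel [S, §2] obtained an error $O(e^{-ct})$ with $c$ of order $10^{-8}$, for the expansion before its terms are regrouped in powers of $1/a$. He added: "It would be of interest to find the exact order of growth of the error as a function of $n$", where $n$ is the number of terms. Gabcke [G] gave explicit bounds for (1) when the series is stopped at or before $C_{10}$.

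The best bounds I know that hold to all orders are due to Arias de Reyna [A1, Theorems 4.1 and 4.2]. For $\sigma>0$ they read
$$|F_k|\le \frac{\sqrt2\,9^\sigma}{\pi}\,\frac{\Gamma(k/2)}{2^k},\qquad |\rho_K|\le\frac27\,2^{3\sigma/2}\,\Gamma(K/2)\Big(\frac{1.1}{a}\Big)^K .$$
The minimum of the second bound over $K$ is about $e^{-0.13t}$. In [A2, §3.3] he gives $e^{-2t/\pi}\approx e^{-0.64t}$ as the attainable accuracy on the critical line.

Berry [B] derived formally the leading behaviour of $C_k$ for large $k$. He concluded that the least term occurs near $k=2\pi t$, and found, again formally, a remainder of order $e^{-\pi t}$ there. To my knowledge these predictions have not been proved.

### New results

Put
$$\kappa=\pi\sqrt2,\qquad A=2\pi a=\sqrt{2\pi t},\qquad \xi=\xi_K=\sqrt K-A,$$
$$T_K=\frac{\Gamma(K/2)}{(\pi t)^{K/2}}=\frac{\Gamma(K/2)}{(\kappa a)^K},\qquad M_K=\frac{A\,T_K}{1+|\xi_K|}.$$
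Implied constants are absolute unless stated otherwise.

**Theorem 1.** For all $K\ge1$ and $t\ge2\pi$,
$$|C_K(p)|\le 8\,\Gamma(K/2)\,\kappa^{-K},\qquad |R_K(t)|\le6\sqrt K\,T_K .$$
If $K=\lfloor2\pi t\rfloor$, then $|R_K(t)|<8e^{-\pi t}$.

From now on $n$ runs over the odd positive integers, and $\epsilon_n=(-1)^{(n^2-1)/8}$. Define the entire functions
$$\Theta(x)=\sum_n\epsilon_ne^{-n^2/4}\cos nx,\qquad Q(p)=\frac{\sqrt2\cos\frac{\pi z}2-\sin\pi\big(\frac{z^2}2+\frac38\big)}{2\cos\pi z},$$
and the real-analytic function on $\mathbb R^2$
$$S(p,\xi)=\operatorname{Im}\sum_n\epsilon_ne^{\pi inp}\operatorname{erfc}\Big(\frac n2-i\xi\Big).$$

**Theorem 2.** (a) Uniformly for $K\ge1$ and $t\ge2\pi$, we have $R_K\ll M_K$ and
$$R_K=-\frac{AT_K}{2\kappa}\left[\sqrt\pi\,e^{-\xi^2}S(p,\xi)+(-1)^K\frac{\Theta(\sqrt K+\pi p)}{\sqrt K+A}\right]+Q(p)e^{-\pi t}+O\Big(\frac{M_K}{\sqrt K}\Big).$$

(b) There are $c>0$ and $K_0$ such that, for all $K\ge K_0$ and all $N\ge1$,
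$$\max_{k\in\{K,K+1\}}\ \sup_{N\le a<N+1}\frac{|R_k|}{M_k}\ge c .$$

The remainder oscillates, and Theorem 2 says that $M_K$ is the exact order of its envelope. This answers Siegel's question for the standard form (1) of the expansion. Berry's two predictions are limiting cases.

**Corollary 3.** Uniformly for $0\le p<1$,
$$C_k(p)=\frac{\Gamma(k/2)}{(\pi\sqrt2)^{k+1}}\Big(f_k(p)+O(k^{-1/2})\Big),$$
where
$$f_k(p)=\sum_n\epsilon_ne^{-n^2/4}\times\begin{cases}\sin(n\sqrt k)\sin(n\pi p),&k\text{ even},\\ \cos(n\sqrt k)\cos(n\pi p),&k\text{ odd}.\end{cases}$$
Moreover $\limsup_k|f_k(p)|>0.3$ for every $p$. In particular the series in (1) diverges for every $t$.

**Corollary 4.** If $t\to\infty$ and $\xi=\sqrt K-\sqrt{2\pi t}$ stays in a fixed bounded set, then
$$R_K(t)=e^{-\pi t}\Big(Q(p)-\frac{S(p,\xi)}{\sqrt2}+O(t^{-1/2})\Big),$$
with a constant depending on that set. For example, $R_K(t)\sim\frac12\sin(\pi/8)\,e^{-\pi t}$ when $t=2\pi N^2$ and $K=\lfloor2\pi t\rfloor$.

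The upper bounds extend to the whole critical strip.

**Theorem 5.** For $0<\sigma<1$ and $K\ge2$,
$$F_K\ll_\sigma\Gamma(K/2)\kappa^{-K},\qquad \rho_K\ll_\sigma\sqrt K\,T_K .$$
Hence (2) and (3) with $K=\lfloor2\pi t\rfloor$ give $\zeta(\sigma+it)$ with error $O_\sigma(t^{-\sigma/2}e^{-\pi t})$.

### Method

We adapt Nemes's treatment of the Barnes $G$-function [N]. He writes the remainder exactly as a Stieltjes-type transform of a kernel that does not depend on the truncation index $K$. Following Meijer, he bounds it on the Stokes line by rotating the path through an angle of order $K^{-1/2}$. The same integral gives the error-function behaviour near the least term.

To obtain such a transform here, we hold $p$ fixed and express a Taylor remainder by Cauchy's formula, as in [S] and [A1]. We then collapse the Cauchy contour onto the branch cut. The resulting kernel is oscillatory, whereas Nemes's has constant sign, so it needs the separate estimates of §3.

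In §§2–7 we take $\sigma=\frac12$. In deriving the bounds and the asymptotic formula we assume $0<p<1$. The case $p=0$ follows by continuity from the right.

## 2. A Stieltjes representation of the remainder

Let $L=e^{\pi i/4}\mathbb R$, oriented upwards. Move the path in (2) across the poles $1,\dots,N$ and put $w=a+v$. This gives (3) with
$$F=e^{-5\pi i/8}\int_L\frac{g(v/a,v)}{\sin\pi(p+v)}\,dv,$$
where
$$g(u,v)=(1+u)^{-\sigma}e^{2\pi iv^2h(u)},\qquad h(u)=\frac{u+u^2/2-\log(1+u)}{u^2}=1-\frac u3+\cdots.$$
If $g(u,v)=\sum_k g_k(v)u^k$ near $u=0$, the coefficients in (3) are
$$F_k=e^{-5\pi i/8}\int_L\frac{g_k(v)v^k}{\sin\pi(p+v)}\,dv .$$
The first is a classical Mordell integral (see [A1]):
$$F_0=\frac{e^{\pi i(z^2/2+3/8)}-i\sqrt2\cos(\pi z/2)}{\cos\pi z}.$$
Thus $Q(p)=-\frac12\operatorname{Im}F_0$.

Let $\phi(x)=\frac12(x^2-1)-\log x$, which is nonnegative for $x>0$. Define
$$W_p(b)=\int_0^\infty\frac{e^{2\pi ib^2\phi(x)}}{\sqrt x\,\sin\pi(p+b+bx)}\,dx .$$
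For real $p$ this function is analytic in the open first and third quadrants, and $W_p(-b)=-W_{-p}(b)$.

**Lemma 6.** For $K\ge2$ we have $\rho_K=\rho_K^++\rho_K^-$, where
$$\rho_K^\pm=\frac{e^{-5\pi i/8}}{2\pi}\int_0^{\infty e^{\pi i/4}}\Big(\frac ba\Big)^Ke^{\pm\kappa^2b^2}\left[\frac{(-1)^KW_p(b)}{1+b/a}-\frac{W_{-p}(b)}{1-b/a}\right]db.\tag{4}$$
The term $F_Ka^{-K}$ is given by the same formula with both denominators replaced by 1.

*Proof.* Fix $v\in L$, so that $2\pi iv^2\le0$. In the plane cut along $(-\infty,-1]$ we have $h(u)\to\frac12$ at infinity, and $h(u)=-\log(1+u)+O(1)$ near $-1$. Hence $\operatorname{Re}h$ is bounded below, and $g(u,v)\ll_v|1+u|^{-1/2}$. The contour in Cauchy's formula for $g(\cdot,v)$ can therefore be collapsed onto the cut.

With $b=v/(1+x)$, the boundary values are
$$g(-1-x\pm i0,v)=\mp i\,x^{-1/2}\exp\big(2\pi ib^2\phi(x)\pm\kappa^2b^2\big).$$
It follows that
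$$g(u,v)=\frac1\pi\int_0^\infty\frac{\cosh(\kappa^2b^2)\,e^{2\pi ib^2\phi(x)}}{\sqrt x\,(1+x+u)}\,dx .$$
Subtracting the first $K$ Taylor terms in $u$ multiplies the integrand by $(-u/(1+x))^K$. At $u=v/a$ this factor equals $(-b/a)^K$, and $1+x+u=(1+x)(1+b/a)$.

Insert this into the integral for $F$. On $L$, the hyperbolic cosine and the exponential have modulus at most 1. Also $|1+b/a|\ge2^{-1/2}$, $|b|\le|v|$, and $1/\sin\pi(p+v)$ decays exponentially. So Fubini's theorem applies, and the substitution $v=(1+x)b$ gives
$$\rho_K=\frac{e^{-5\pi i/8}}\pi\int_L\frac{(-b/a)^K\cosh(\kappa^2b^2)\,W_p(b)}{1+b/a}\,db .$$
Folding the lower half of $L$ onto the upper half gives (4). The last assertion follows from $F_Ka^{-K}=\rho_K-\rho_{K+1}$. ∎

## 3. The kernel

For $\operatorname{Im}w>0$ we have $1/\sin\pi w=-2i\sum_ne^{\pi inw}$. Hence, for $b$ in the open first quadrant,
$$W_p(b)=-2i\sum_ne^{\pi in(p+b)}I(n),\qquad I(\nu)=\int_0^\infty e^{2\pi ib^2\phi(x)+\pi i\nu bx}\,\frac{dx}{\sqrt x}.\tag{5}$$

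**Lemma 7.** Let $b=re^{i\psi}$, $\nu\ge0$ and $p\in\mathbb R$. Then
$$|I(\nu)|\le\frac{\gamma}{r},\qquad |W_p(b)|\le\frac{\gamma}{r\sinh(\pi r\sin\psi)} .$$
Here we may take $\gamma=3^{-1/4}(\sin2\psi)^{-1/2}$ if $0<\psi<\pi/2$, and we may take $\gamma=\sqrt3$ if $0<\psi\le\pi/4$.

*Proof.* By (5), the bound for $W_p$ follows from the bound for $I$. Put $x=y^2$ and $P(y)=\phi(y^2)$. Then $P(1)=P'(1)=0$ and $P''=6y^2+2y^{-2}\ge4\sqrt3$. We have $I(\nu)=2\int_0^\infty e^{-U+iV}dy$, where
$$U=2\pi r^2\sin2\psi\,P+\pi\nu r\sin\psi\,y^2,\qquad V=2\pi r^2\cos2\psi\,P+\pi\nu r\cos\psi\,y^2 .$$
Since $P\ge2\sqrt3(y-1)^2$, taking absolute values gives
$$r^2|I|^2\sin2\psi\le3^{-1/2}.\tag{6}$$
This proves the first bound.

Now let $\psi<\pi/4$, so that $V''\ge\lambda:=8\sqrt3\pi r^2\cos2\psi$. We use van der Corput's argument. The set where $|V'|<m$ has length at most $2m/\lambda$. On an interval where $|V'|\ge m$, integration by parts bounds $|\int e^{iV}|$ by $2/m$. Taking $m=\sqrt{2\lambda}$, we get $|\int e^{iV}|\le4\sqrt{2/\lambda}$ on every bounded interval.

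The function $U$ is convex, nonnegative and tends to infinity. So $e^{-U}=\int_0^1\mathbf 1_{\{e^{-U}>\tau\}}\,d\tau$ is an average of indicator functions of bounded intervals. Therefore $|I|\le8\sqrt{2/\lambda}$, that is,
$$r^2|I|^2\cos2\psi\le\frac{16}{\sqrt3\,\pi}.$$
This also holds trivially at $\psi=\pi/4$. Adding its square to the square of (6) gives $r^4|I|^4\le\frac{256}{3\pi^2}+\frac13<9$. ∎

Put $H(Y)=\sum_n\epsilon_ne^{inY}$. This function is bounded on the line $\operatorname{Im}Y=1$.

**Lemma 8.** Let $Y=2\pi b$ with $\operatorname{Im}Y=1$ and $\operatorname{Re}Y\ge1$. Then, uniformly in real $p$,
$$W_p(b)=\frac{\sqrt2\,e^{-3\pi i/8}}{b}\Big(H(Y+\pi p)+O(|Y|^{-1})\Big).$$

*Proof.* The $x$-derivative of $x^{1/2}\exp(2\pi ib^2\phi(x)+\pi i\nu bx)$ has integral zero over $(0,\infty)$. This gives
$$I''+\tfrac12\pi i\nu I'+\big(\pi^2b^2+\tfrac14\pi i\big)I=0 .$$
So $G(\nu)=e^{\pi i\nu^2/8}I(\nu)$ satisfies $G''+\pi^2b^2G=-f$, where $f=\pi^2\nu^2G/16$. By Lemma 7, $f(\nu)\ll\nu^2/|b|$.

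The functions $G_\pm=G'\pm\pi ibG$ satisfy $G_\pm'=\pm\pi ibG_\pm-f$. For fixed $b$ they grow at most linearly in $\nu$, while $|e^{\pi ib\nu}|=e^{-\nu/2}$. Hence
$$G_-(\nu)=\int_\nu^\infty e^{\pi ib(\tau-\nu)}f(\tau)\,d\tau,\qquad G_+(\nu)=e^{\pi ib\nu}G_+(0)-\int_0^\nu e^{\pi ib(\nu-\tau)}f(\tau)\,d\tau .$$
Both integrals are $O((1+\nu)^2/|b|)$. Using $2\pi ibG=G_+-G_-$ at $\nu$ and at $0$, we obtain
$$G(\nu)=e^{\pi ib\nu}G(0)+O\big((1+\nu)^2|b|^{-2}\big).$$
With $w=-\pi ib^2$, which has positive real part, Stirling's formula gives
$$G(0)=\tfrac12e^ww^{-w-1/4}\,\Gamma(w+\tfrac14)=\frac{e^{\pi i/4}}{\sqrt2\,b}\big(1+O(|b|^{-2})\big).$$
Insert these in (5) and use $e^{-\pi in^2/8}=e^{-\pi i/8}\epsilon_n$. The errors are summable because $|e^{\pi inb}|=e^{-n/2}$. ∎

## 4. The gamma factor

By (2), $Z=2\operatorname{Re}(e^{i\theta}\mathcal R)$. So the last bracket in (1) equals $\operatorname{Re}(e^{i(\theta-\theta_0)}F)$, and we need to expand $e^{i(\theta-\theta_0)}$ to all orders.

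Define $\mu(w)$ for $|\arg w|<\pi$, real for $w>0$, by
$$\Gamma(w+\tfrac12)=\sqrt{2\pi}\,w^we^{-w}e^{\mu(w)}.$$
It is continuous at $0$, and $\mu(w)=O(1/w)$ at infinity in $|\arg w|\le3\pi/4$. The reflection formula gives
$$\mu(w)+\mu(-w)=-\log(1+e^{\pm2\pi iw})\qquad(\pm\operatorname{Im}w>0).\tag{7}$$
Thus $-\frac12\log2\le\operatorname{Re}\mu\le0$ on the imaginary axis. By the maximum principle the same holds for $\operatorname{Re}w\ge0$. From $e^{2i\theta}=1/\chi(\frac12+it)$ we get
$$e^{i(\theta-\theta_0)}=E\sqrt{1+ie^{-\pi t}},\qquad E=e^{\mu(it)/2},\qquad|E|\le1 .$$

The next lemma uses a Cauchy integral of the kind Boyd [Bo] used for the gamma function.

**Lemma 9.** There are constants $e_0=1,e_1,e_2,\dots$ such that, with $\delta_K=E-\sum_{0\le j<K/2}e_jt^{-j}$,
$$|e_j|t^{-j}\le\tfrac14\,2^{-j/2}\,T_{2j}\quad(j\ge1),\qquad|\delta_K|\le\tfrac14\,2^{-K/4}\,T_K\quad(K\ge1).$$

*Proof.* Let $\Omega=\{|\arg w|<3\pi/4\}$. Apply Cauchy's formula to $e^{\mu(w)/2}-1$ in $\Omega$, and Cauchy's theorem to $e^{-\mu(-w)/2}-1$ in the complementary sector. This gives
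$$E-1=\frac1{2\pi i}\int_{\partial\Omega}\frac{\Delta(w)}{w-it}\,dw,\qquad\Delta(w)=e^{\mu(w)/2}-e^{-\mu(-w)/2}.$$
At $w=re^{\pm3\pi i/4}$, (7) gives $\Delta=e^{-\mu(-w)/2}\big((1+q)^{-1/2}-1\big)$ with $q=e^{-\kappa r(1\pm i)}$. Since $\operatorname{Re}q\ge-e^{-3\pi/4}/\sqrt2>-0.07$, we have $\operatorname{Re}\sqrt{1+q}>0.96$. Therefore
$$|\Delta(w)|\le\frac{2^{1/4}|q|}{0.96\cdot1.96}\le0.64\,e^{-\kappa r}.$$
With $l=\lceil K/2\rceil$, write
$$\frac1{w-it}=-\sum_{j=1}^{l-1}\frac{w^{j-1}}{(it)^j}+\frac{(w/it)^{l-1}}{w-it}.$$
The sum defines the $e_j$ and shows that $|e_j|\le\frac{0.64}{\pi}\Gamma(j)\kappa^{-j}$.

For the last term, $|w-it|$ is at least $\max(r,t)/\sqrt2$ on the upper ray and at least $\max(r,t)$ on the lower ray. Also $(r/t)^{l-1}/\max(r,t)\le r^{K/2-1}t^{-K/2}$. Hence
$$|\delta_K|\le\frac{0.64(1+\sqrt2)}{2\pi}\,\Gamma(K/2)(\kappa t)^{-K/2}.$$
Both numerical constants are less than $\frac14$, and $\kappa t=\sqrt2\,\pi t$. ∎

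Multiplying the expansions of $E$ and $F$ gives
$$C_Ka^{-K}=\operatorname{Re}\sum_{0\le j\le K/2}e_jt^{-j}F_{K-2j}\,a^{-(K-2j)},\tag{8}$$
$$R_K=\operatorname{Re}\Big[\rho_K+\sum_{1\le j<K/2}e_jt^{-j}\rho_{K-2j}+\delta_KF+\big(\sqrt{1+ie^{-\pi t}}-1\big)EF\Big].\tag{9}$$
The bounds in §5 show that the right side of (9) is $O_K(a^{-K})$. So the coefficients in (8) are indeed the classical ones.

## 5. Proof of Theorem 1

### Rotating the paths

Let $K\ge2$, and define $\psi\in(0,\pi/4)$ by $\sin^2\psi=1/(K+1)$. Then $\cos2\psi=(K-1)/(K+1)$. In (4), rotate the path of $\rho_K^-$ to $\arg b=\psi$ and the path of $\rho_K^+$ to $\arg b=\pi/2-\psi$. Lemma 7 justifies this both at $0$ and at infinity.

On both new rays the exponential has modulus $e^{-\kappa^2r^2\cos2\psi}$, and
$$|1+b/a|\ge1,\qquad|1-b/a|\ge\sin\psi .$$
On the first ray, Lemma 7 and $\sinh x\ge x$ give $|W_{\pm p}|\le\sqrt3/(\pi r^2\sin\psi)$. On the second ray they give the same bound multiplied by
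$$\frac{3^{-3/4}\tan\psi}{\sqrt{\sin2\psi}}=\Big(\frac{K+1}{2(3K)^{3/2}}\Big)^{1/2}<\frac13 .$$
Since $\Gamma(\frac{K+1}2)\le\sqrt{K/2}\,\Gamma(\frac K2)$, we have
$$\frac{a^{-K}}{2\pi}\cdot\frac43\cdot\frac{\sqrt3}{\pi\sin\psi}\int_0^\infty r^{K-2}e^{-\kappa^2r^2\cos2\psi}dr\le m_KT_K,$$
where
$$m_K=\frac2{\sqrt3\,\pi}\sqrt{\frac K{K+1}}\Big(\frac{K+1}{K-1}\Big)^{(K+1)/2}.$$
Therefore
$$|F_K|a^{-K}\le2m_KT_K,\qquad|\rho_K|\le m_K\big(1+\sqrt{K+1}\big)T_K.\tag{10}$$
The last factor of $m_K$ decreases in $K$. Evaluating $m_2$, and that factor at $K=3$ and $K=39$, we find $m_K\le1.56$ for $K\ge2$ and $m_K\le1.03$ for $K\ge39$.

### The first two coefficients

For $F_0$, move the path to $v=z/2+re^{\pi i/4}$. There $|\sin\pi(p+v)|=|\cos(\pi re^{\pi i/4})|\ge1$, so
$$|F_0|\le\int_{\mathbb R}e^{-2\pi r^2-\sqrt2\pi zr}dr\le\frac{e^{\pi/4}}{\sqrt2}<1.56 .$$
On $L$ we have $|v/\sin\pi(p+v)|\le\sqrt2/\pi$ and $|g_1(v)|\le(\frac12+\frac{2\pi}3|v|^2)e^{-2\pi|v|^2}$. Hence $|F_1|\le2/(3\pi)$.

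With (10) for $K=2$, this gives $|\rho_1|\le|F_1|/a+|\rho_2|\le0.43/a$. Consequently $|F|\le2$, and
$$|F_k|a^{-k}\le3.12\,T_k,\qquad|\rho_k|\le3.02\sqrt k\,T_k\qquad(k\ge1).\tag{11}$$
For $k\ge39$ the constant $3.02$ can be replaced by $1.21$.

### Combining the estimates

Stirling's formula gives
$$T_K=\sqrt{4\pi/K}\;e^{-\pi t+D+\eta},\qquad0<\eta<\frac1{6K},\tag{12}$$
where $D=y\log(y/x)+x-y$, with $x=\pi t$ and $y=K/2$. The inequalities $2(1-u^{-1/2})\le\log u\le u-1$ give
$$\xi^2/2\le D\le(x-y)^2/x.\tag{13}$$
Since $|\sqrt{1+ie^{-\pi t}}-1|\le\frac12e^{-\pi t}$, the last term of (9) has modulus at most $e^{-\pi t}\le0.283\sqrt K\,T_K$.

Let $\mathrm B$ be the beta function. If $j\ge1$ and $k=K-2j\ge1$, then
$$T_{2j}T_k=\mathrm B(j,k/2)\,T_K\le(2/k)\,T_K .$$
Also $\sum_{j\ge1}2^{-j/2}=1+\sqrt2$. By Lemma 9 and (11), the sum in (9) has modulus at most $3.65\,T_K$, and it is empty for $K\le2$. Thus
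$$|R_K|/T_K\le(3.02+0.283)\sqrt K+3.65\cdot\mathbf 1_{K\ge3}+\tfrac122^{-K/4}\le6\sqrt K .$$
In the same way, (8) gives $|C_K|a^{-K}\le(3.12+3.77+0.39)T_K\le8T_K$.

For $K\ge39$, using $1.21$ in place of $3.02$ gives $|R_K|\le2.1\sqrt K\,T_K$. If $K=\lfloor2\pi t\rfloor$, then $K\ge39$ and $D\le1/(8\pi^2)$. So (12) gives $\sqrt K\,T_K\le3.61e^{-\pi t}$, and $|R_K|<8e^{-\pi t}$. ∎

## 6. Proof of Theorem 2(a)

### Preliminaries

We have $1+|\xi|\le A+\sqrt K$ and $\sqrt K\le A(1+|\xi|)$. With (12) and (13), these imply
$$\frac{T_K}{K}\ll\frac{M_K}{\sqrt K},\qquad e^{-\pi t}\ll(1+|\xi|)^2e^{-\xi^2/2}M_K,\qquad\frac{e^{-\pi t}}a\ll\frac{M_K}{\sqrt K}.\tag{14}$$
For $X=x+i$ with $x$ real we have $|X+\xi|\ge1$, and hence
$$\frac1{|X+\xi|}\ll\frac{1+|x|}{1+|\xi|}.\tag{15}$$
For real $p$ and $\xi$, put
$$J(p,\xi)=\frac1{\sqrt\pi}\int_{\mathbb R+i}\frac{e^{-X^2}H(X+\xi+\pi p)}{X+\xi}\,dX .$$
By (15), $J\ll1/(1+|\xi|)$.

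We use the identity
$$\int_{\mathbb R+i}e^{-u^2+2iwu}\,\frac{du}u=-\pi i\operatorname{erfc}w .$$
It holds because the two sides have the same $w$-derivative and both vanish as $w\to+\infty$. Applying it term by term, with $u=X+\xi$ and $w=n/2-i\xi$, gives
$$\operatorname{Re}J(p,\xi)=\sqrt\pi\,e^{-\xi^2}S(p,\xi).\tag{16}$$
Writing $\frac1{X+\xi}=\frac1\xi-\frac X{\xi(X+\xi)}$ and using (15), we also get, uniformly in real $p$,
$$\sqrt\pi\,e^{-\xi^2}S(p,\xi)=\frac{\Theta(\xi+\pi p)}\xi+O(\xi^{-2})\qquad(|\xi|\ge1).\tag{17}$$

**Proposition 10.** For $K\ge1$,
$$\rho_K=-\frac{AT_K}{2\kappa}\left[J(p,\xi)+\frac{(-1)^K}{\sqrt K+A}\sum_n\epsilon_ne^{-n^2/4}e^{in(\sqrt K+\pi p)}\right]+O\Big(\frac{M_K}{\sqrt K}\Big).$$
In particular $\rho_K\ll M_K$.

*Proof.* For bounded $K$ we have $M_K\asymp T_K$, and the claim follows from (11). So let $K$ be large.

*The term $\rho_K^+$.* Use the ray $\arg b=\pi/2-\psi$ of §5. On it $|1\pm b/a|\ge\cos\psi\gg1$. Lemma 7 and $\sinh x\ge x^3/6$ give $W_{\pm p}\ll K^{1/4}r^{-4}$. Hence
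$$\rho_K^+\ll K^{1/4}\,\Gamma\big(\tfrac{K-3}2\big)(\kappa a)^{-K}\ll K^{-5/4}T_K,$$
which is admissible by (14).

*The term $\rho_K^-$.* Deform the path into the segment from $0$ to $(1+i)/2\pi$, followed by the horizontal half-line to the right. Lemma 7 justifies this, since on a large connecting arc either $\operatorname{Im}b\ge|b|/2$ or $\operatorname{Re}b^2\ge|b|^2/2$.

On the segment, $|b|\le1/\kappa$ and $W_{\pm p}\ll|b|^{-2}$. Its contribution is $O((\kappa a)^{-K})=O(T_K/K)$, which is admissible.

On the half-line, write $2\pi b=Y=\sqrt K+X$, with $X=x+i$ and $x\ge1-\sqrt K$. By Lemma 8, its contribution is
$$-\frac{AT_K}{2\kappa}\int\omega(x)\left[\frac{H(Y-\pi p)+O(|Y|^{-1})}{Y-A}+(-1)^K\frac{H(Y+\pi p)+O(|Y|^{-1})}{Y+A}\right]dx,\tag{18}$$
where
$$\omega(x)=\frac{Y^{K-1}e^{-Y^2/2}}{2^{K/2-1}\Gamma(K/2)} .$$
Set $\omega(x)=0$ for $x<1-\sqrt K$. We claim that
$$\omega(x)\ll e^{-x^2/4},\qquad\int_{\mathbb R}(1+|x|)\,\big|\omega(x)-\pi^{-1/2}e^{-X^2}\big|\,dx\ll K^{-1/2}.\tag{19}$$

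For the first bound, note that $|Y^{K-1}e^{-Y^2/2}|=e\,|Y|^{K-1}e^{-|Y|^2/2}$. The function $(K-1)\log r-r^2/2$ has its maximum at $\sqrt{K-1}$, and its second derivative is at most $-1$. By Stirling's formula, $\omega\ll\exp(-\frac12(|Y|-\sqrt{K-1})^2)$. Since $|Y|-\sqrt{K-1}=x+O(1)$, the first bound follows.

For $|x|\le K^{1/6}$, Stirling's formula and Taylor's theorem give
$$\begin{aligned}\sqrt\pi\,\omega(x)&=\big(1+O(K^{-1})\big)\exp\Big((K-1)\log\big(1+X/\sqrt K\big)-\sqrt KX-X^2/2\Big)\\&=e^{-X^2}\Big(1+O\big((1+|x|)^3K^{-1/2}\big)\Big).\end{aligned}$$
Together with the first bound for $|x|>K^{1/6}$, this proves (19).

On the half-line we have $|Y+A|\ge|Y-A|=|X+\xi|$. We also have $|Y|^{-1}\ll(1+|x|)K^{-1/2}$, because $|Y|\ge1$. Finally,
$$\left|\frac1{Y+A}-\frac1{\sqrt K+A}\right|\le\frac{|X|}{|Y|(\sqrt K+A)}\ll\frac{(1+|x|)^2}{\sqrt K\,(1+|\xi|)} .$$
Now make three changes in (18), in this order:

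1. Drop the terms $O(|Y|^{-1})$.
2. Replace $Y+A$ by $\sqrt K+A$.
3. Replace $\omega$ by $\pi^{-1/2}e^{-X^2}$ on the whole real line.

By (15) and (19), each change alters the integral by $O\big(K^{-1/2}(1+|\xi|)^{-1}\big)$.

Since $A=2\pi N+2\pi p$, we have $Y-\pi p\equiv X+\xi+\pi p\pmod{2\pi}$. So the first part of the resulting integral is $J(p,\xi)$. The second part is evaluated by $\pi^{-1/2}\int_{\mathbb R+i}e^{-X^2+inX}dX=e^{-n^2/4}$. ∎

### The other terms of (9)

For $k=K-2j$ we have $1+|\xi_K|\le(1+2j)(1+|\xi_k|)$. So Lemma 9 and $\rho_k\ll M_k$ give
$$\sum_{1\le j<K/2}|e_jt^{-j}\rho_{K-2j}|\ll M_K\sum_{1\le j<K/2}(1+2j)2^{-j/2}\,\mathrm B\big(j,\tfrac K2-j\big)\ll\frac{M_K}{\sqrt K}.$$
The last step uses the log-convexity of $\Gamma$, which gives $\mathrm B(j,\frac K2-j)\le\mathrm B(\frac12,\frac{K-1}2)\ll K^{-1/2}$.

Next, $\delta_KF\ll2^{-K/4}T_K$. Finally, $EF=F_0+O(1/a)$, so
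$$\operatorname{Re}\Big[\big(\sqrt{1+ie^{-\pi t}}-1\big)EF\Big]=Q(p)e^{-\pi t}+O(e^{-\pi t}/a).$$
These errors are admissible by (14). The asymptotic formula now follows from (9), (16) and Proposition 10. Each of its terms is $O(M_K)$. ∎

## 7. The corollaries and the lower bound

We use the congruence $\xi_k+\pi p\equiv\sqrt k-\pi p\pmod{2\pi}$ and the inequality
$$\Theta(0)\ge e^{-1/4}-\sum_{n\ge3}e^{-n^2/4}>0.6 .$$

**Proof of Corollary 3.** Fix $k$ and $p$, and let $N\to\infty$. Then $a^kR_k\to C_k(p)$, $A/\xi_k\to-1$, and $a^kM_k\to\Gamma(k/2)\kappa^{-k}$. Theorem 2(a) and (17) give the stated formula with
$$f_k(p)=\tfrac12\Big(\Theta(\sqrt k-\pi p)-(-1)^k\Theta(\sqrt k+\pi p)\Big),$$
which is the series in the statement.

Since $\sqrt{k+1}-\sqrt k\to0$, there is a sequence of $k$ along which $\sqrt k-\pi p\to0$ modulo $2\pi$. Along it $f_k+f_{k+1}\to\Theta(0)>0.6$. ∎

**Proof of Corollary 4.** For bounded $\xi$ we have $D=\xi^2+O(1/a)$ in (12). Hence
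$$AT_K=2\sqrt\pi\,e^{\xi^2}e^{-\pi t}\big(1+O(1/a)\big),\qquad M_K\asymp e^{-\pi t}.$$
Substitute this in Theorem 2(a). For the example, $p=0$ and $\xi\to0$, while $S(0,0)=0$ and $Q(0)=\frac12\sin(\pi/8)$. ∎

**Proof of Theorem 2(b).** Suppose the claim fails. Then there is a sequence of pairs $(K,N)$ with $K\to\infty$ along which $R_k/M_k\to0$ for both $k=K$ and $k=K+1$, uniformly in $p\in[0,1)$. After passing to a subsequence, $\sqrt K-2\pi N$ has a limit $\xi_*\in[-\infty,\infty]$.

*Case 1: $\xi_*$ is infinite.* Theorem 2(a), (14) and (17) give, for $k=K$ and $k=K+1$,
$$-\frac{2\kappa\,\xi_kR_k}{AT_k}=\Theta(\sqrt k-\pi p)+(-1)^k\,\frac{\sqrt k-A}{\sqrt k+A}\,\Theta(\sqrt k+\pi p)+o(1).$$
The left side is $o(1)$ by assumption. When the two relations are added, the alternating terms cancel up to $o(1)$. Thus $\Theta(\sqrt K-\pi p)\to0$ uniformly in $p$. But if $p$ is the fractional part of $\sqrt K/\pi$, this quantity is $\pm\Theta(0)$, a contradiction.

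*Case 2: $\xi_*$ is finite.* Corollary 4 gives
$$S(p,\xi_*-2\pi p)=\sqrt2\,Q(p)\qquad(0\le p<1).$$
Both sides are real-analytic, so the identity holds for all real $p$. Choose $p_0$ with $\Theta(\xi_*-\pi p_0)\ne0$ and $\cos2\pi p_0\ne0$. Let $p=p_0+2m$, with $m\to\infty$ through the integers. The right side stays bounded. By (17) the left side is unbounded, a contradiction. ∎

## 8. Proof of Theorem 5

Let $0<\sigma<1$. Two steps need modification.

In Lemma 6 we now have $g(u,v)\ll_v|1+u|^{-\sigma}$. The circles around $-1$ and around infinity still contribute nothing in the limit. The boundary values of $(1+u)^{-\sigma}$ are $e^{\mp\pi i\sigma}x^{-\sigma}$, so
$$g(u,v)=\frac1\pi\int_0^\infty\frac{\sin(\pi\sigma+i\kappa^2b^2)\,e^{2\pi ib^2\phi(x)}}{x^\sigma(1+x+u)}\,dx .$$
Thus (4) holds with $x^{-\sigma}$ in place of $x^{-1/2}$ in $W_p$, and with each $\rho_K^\pm$ multiplied by a constant of modulus 1.

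In Lemma 7, substitute $x=y^m$ with $m=1/(1-\sigma)>1$, so that $x^{-\sigma}dx=m\,dy$. The function $y^m$ is convex. The function $P(y)=\phi(y^m)$ satisfies $P(1)=P'(1)=0$ and
$$P''=m(2m-1)y^{2m-2}+my^{-2}\ge m .$$
So the same proof gives Lemma 7 with constants depending on $\sigma$.

The rotation argument of §5 now yields (10) with $m_K=O_\sigma(1)$. This proves the two bounds. The assertion about $\zeta$ follows by applying them to $\sigma$ and $1-\sigma$ in (2), and using (12) and $|\chi(s)|\ll a^{1-2\sigma}$. ∎
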